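\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\def\EE{\mathbb E}
\def\Var{\operatorname{Var}}
\def\Cb{\overline{C}}
\def\Ob{\overline{\Omega}}

\begin{document}
\title{The Complexity of the Cut-Set Bound:\\ Gaussian Relay Networks with Correlated Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cut-set upper bound $\Cb$ on the capacity of a full-duplex Gaussian network with one source, one destination and $N$ single-antenna relays. When the transmitted signals are restricted to be independent, the minimum cut can be found in polynomial time. We ask whether the bound itself, in which the signals may be correlated, can be computed or approximated efficiently. We show that it cannot, unless $\mathrm{P}=\mathrm{NP}$. For every constant $F$ there is an $\epsilon>0$ such that approximating $\Cb$ is NP-hard even if we tolerate a multiplicative gap $F$ and an additive gap $\epsilon N$ at the same time. This holds for layered networks with five hops, and it makes the known linear additive gap optimal in order. With four hops and gains at most one, a factor $2^{(\log N)^{1-\epsilon}}$ is out of reach unless NP has quasi-polynomial time algorithms.

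Networks with two hops behave differently. For the diamond network with arbitrary gains, we give an efficiently computable formula that is within $5.7$ bits and within a constant factor of $\Cb$, whatever the number of relays.
\end{abstract}

\section{Introduction}

Suppose we are given the channel gains of a wireless network in which a source reaches a destination through $N$ relays, and we want to know how far a relaying scheme is from optimal. Since the capacity is unknown, the usual course is to compare the scheme with the cut-set bound $\Cb$ \cite{CEG,EGK}. This bound is a maximum, over the joint distribution of the transmitted signals, of a minimum over $2^N$ cuts. For a large network it cannot be evaluated by listing the cuts.

The standard remedy is to fix the signals to be independent. The value of a cut is then a submodular function, which can be minimized in polynomial time \cite{PE}. But this ignores beamforming, and the result is only guaranteed to be within $O(N)$ bits of $\Cb$. In a large network, or at low SNR, this can be far more than $\Cb$ itself. With correlated signals, submodularity fails already for two relays \cite{PE}. This leaves a basic question open: is there an efficient way to compute the cut-set bound, or at least to approximate it with a gap that does not grow with the network?

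A small example shows what correlation does to a cut. Let $L$ relays send the signals $(W+W_\ell)/\sqrt2$, where $W,W_1,\dots,W_L$ are independent standard Gaussians, and let a receiver hear their average. The value of a cut is conditioned on the signals of all nodes on the destination side. If $t$ of the relays are on that side, the variance left at the receiver is
\begin{equation}\label{eq:example}
\frac{(L-t)(L+1)}{2L^2(1+t)}.
\end{equation}
This is about $1/2$ for $t=0$, and it decays like $1/t$. A good cut therefore has to \emph{sample} every group of beamforming relays, and it has to pay for the links that lead into its sample.

Our main result is that choosing these samples is intractable. For every $F$ there is an $\epsilon>0$ such that, unless $\mathrm{P}=\mathrm{NP}$, no polynomial time algorithm can return a number $\widehat C$ with
\begin{equation}\label{eq:intro1}
\widehat C\;\le\;\Cb\;<\;F\,\widehat C+\epsilon N .
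\end{equation}
The proof has two steps. We first build a network from a constraint satisfaction problem, so that a cheap cut can sample many groups only by satisfying many constraints. When the constraints are far from satisfiable, every cut is then large. The second step concerns the satisfiable case. Here a single good cut does not suffice, because the input distribution is optimized and can be tuned against any one cut. We use the symmetry of graph coloring to produce a random cut that is an unbiased sample of every group. Such a cut is small on average for all input distributions.

We also show that the difficulty disappears when there is only one layer of relays. For the diamond network we give an explicit number $u$, computed by sorting the relays, such that
\begin{equation}\label{eq:intro2}
\frac12\log\Big(1+\frac{u}{2560}\Big)\;\le\;\Cb\;\le\;\frac12\log(1+u).
\end{equation}

\section{Related Work and Positioning}

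The capacity of a Gaussian relay network, its cut-set bound, and its minimum cut under independent Gaussian inputs all lie within $O(N)$ bits of each other \cite{ADT,NNC}. Parvaresh and Etkin \cite{PE} compute the last of these in polynomial time, and \cite{EPSA} carries the approach to half-duplex networks. To our knowledge, neither an efficient algorithm nor a hardness result was known for the full-duplex cut-set bound with correlated inputs.

A separate line of work concerns the capacity. It can be smaller than $\Cb$ by a number of bits linear in $N$ \cite{WO}, and Wydaeghe \cite{Wy} has recently shown that no algorithm approximates it with a sublinear gap. The hard networks of \cite{Wy} have a cut-set bound given by an explicit formula, so they do not bear on our question. Cut problems with interacting edge costs are hard in general \cite{JB}, but in those problems the cost function is part of the instance. Here it is the outcome of a maximization that the reduction does not control.

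For the diamond network, Nazaroglu, \"Ozg\"ur and Fragouli \cite{NOF} sort the relays by their first-hop gains and keep only the nested cuts given by a threshold on that gain. This approximates $\Cb$ within $O(\log N)$ bits in time $O(N\log N)$. Gaps of the same order are achieved by the schemes in \cite{CO,SWF}. Niesen and Diggavi \cite{ND} weigh beamforming gain against the information that correlated relays reveal across a cut, which is the effect in \eqref{eq:example}. They obtain constant gaps when the gains in each hop are equal, and a factor $O(\log^4N)$ for arbitrary gains. The gaps in \eqref{eq:intro2} hold for arbitrary gains and do not depend on $N$. They concern the bound only, and we make no claim about achievable rates.

Our proofs borrow several known tools. We take the constraint satisfaction problem, and the use of color permutations to randomize its solutions, from Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS}. Rounding short lists of labels to a single labeling is standard; see for example \cite{Ko}. Estimating a sum from a reweighted random sample is due to Horvitz and Thompson \cite{HT}. In the diamond network we also use the nested threshold sets of \cite{NOF}.

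\section{Model}\label{sec:model}

A network has a source $s$, a destination $d$ and $N$ relays. Node $v$ transmits a real signal $X_v$ with $\EE X_v^2\le1$ and receives
$$
Y_v=S_v+Z_v,\qquad S_v=\sum_{w\neq v}H_{vw}X_w .
$$
The noises $Z_v$ are standard Gaussian and are independent of each other and of the inputs. The destination does not transmit. The gains $H_{vw}$ are rational numbers written in binary. A network is \emph{layered with $k$ hops} if its nodes form $k+1$ layers, the first being $\{s\}$ and the last $\{d\}$, and every link goes from one layer to the next.

A cut is a set of nodes $\Omega$ that contains $s$ but not $d$. We write $\Ob$ for its complement and $X_\Omega$ for the inputs of its nodes. The value of the cut and the cut-set bound are
\begin{equation}\label{eq:cutset}
I(\Omega)=I(X_\Omega;Y_{\Ob}\,|\,X_{\Ob}),\qquad \Cb=\sup\,\min_\Omega\, I(\Omega),
\end{equation}
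where the supremum is over all joint input distributions that meet the power constraints. Logarithms are natural and rates are in nats, unless we say otherwise. An algorithm approximates $\Cb$ within a factor $F$ if its output satisfies $\widehat C\le\Cb\le F\widehat C$.

The \emph{diamond network} is the layered network with two hops. Its relays are numbered $1,\dots,N$. After absorbing the signs of the gains, we write
$$
Y_i=\sqrt{g_i}\,X_s+Z_i,\qquad Y_d=\sum_{i=1}^N\sqrt{h_i}\,X_i+Z_d,
$$
where $g_i,h_i>0$ are the SNRs of the links. For a set $A$ of relays we let $g(A)=\sum_{i\in A}g_i$.

\section{Main Results}

Our first theorem rules out multiplicative and additive approximations together.

\begin{theorem}\label{thm:hybrid}
For every $F\ge1$ there is an $\epsilon>0$ for which the following problem is NP-hard. Given a layered network with five hops and $N$ relays, and a rational number $R$, distinguish between
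$$
\Cb\le R\qquad\text{and}\qquad \Cb\ge FR+\epsilon N .
$$
\end{theorem}

An algorithm with the guarantee \eqref{eq:intro1} would return $\widehat C\le R$ in the first case and $\widehat C>R$ in the second, so it would solve this problem. Since an additive gap $O(N)$ is attained in polynomial time \cite{PE}, the order of the additive term cannot be improved unless $\mathrm{P}=\mathrm{NP}$.

A linear additive gap requires large gains, since otherwise the cut $\{s\}$ already has value $O(\log N)$. A multiplicative gap does not.

\begin{theorem}\label{thm:mult}
On layered networks with four hops and gains in $[0,1]$, approximating $\Cb$ within any constant factor is NP-hard. Moreover, for any fixed $\epsilon\in(0,1)$, no polynomial time algorithm approximates $\Cb$ on these networks within a factor $2^{(\log N)^{1-\epsilon}}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\operatorname{polylog} n})$.
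\end{theorem}

\begin{remark}
In both proofs the lower bound on $\Cb$ comes from one explicit Gaussian input distribution, and the upper bound holds for every distribution. Both theorems therefore also hold for the problem of evaluating $\min_\Omega I(\Omega)$ under a \emph{given} Gaussian input covariance.
\end{remark}

We now turn to the diamond network. For $b>0$ and $\tau\ge0$, let
\begin{equation}\label{eq:f}
f_b(\tau)=\sum_{i=1}^N\min\left\{\sqrt{h_i},\ \sqrt{\frac{h_ig_i}{b}},\ \frac{\tau g_i}{b}\right\},
\end{equation}
and let $\tau(b)$ be the largest $\tau\geq 0$ with $f_b(\tau)\ge\tau$. Put $\tau(0)=\sum_i\sqrt{h_i}$, and define $u>0$ by
\begin{equation}\label{eq:u}
1+u=\min_{b\,\in\,\{0\}\cup\{2^k:\,k\in\mathbb Z\}}(1+b)\big(1+\tau(b)^2\big).
\end{equation}

\begin{theorem}\label{thm:diamond}
Every Gaussian diamond network satisfies
$$
\frac12\log\Big(1+\frac{u}{2560}\Big)\;\le\;\Cb\;\le\;\frac12\log(1+u).
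$$
To compute $u$, it suffices to examine at most $3+\log_2\big(\sum_ig_i/\min_ig_i\big)$ values of $b$. Each takes $O(N\log N)$ arithmetic operations, comparisons and square roots.
\end{theorem}

In particular, $\frac12\log(1+u)$ exceeds $\Cb$ by at most $\frac12\log_22560<5.7$ bits. By concavity of the logarithm, it also exceeds $\Cb$ by at most a factor $2560$. We have not optimized this constant.

Section~\ref{sec:cuts} collects the estimates on cuts that all three proofs use. Theorems~\ref{thm:hybrid} and~\ref{thm:mult} are the subject of Section~\ref{sec:hard}. Sections~\ref{sec:diamond} and~\ref{sec:alg} establish the two parts of Theorem~\ref{thm:diamond}.

\section{Bounding the Value of a Cut}\label{sec:cuts}

Given all the inputs, only the noise is random. Hence $I(\Omega)=h(Y_{\Ob}|X_{\Ob})-h(Z_{\Ob})$, where $h(\cdot)$ denotes differential entropy.

\subsection{An Upper Bound from Estimation}

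For each $v\in\Ob$, let $\widehat S_v$ be any function of $X_{\Ob}$. Then $h(Y_v|X_{\Ob})\le h(Y_v-\widehat S_v)$. The Gaussian distribution maximizes entropy for a given second moment, so
\begin{equation}\label{eq:one}
h(Y_v|X_{\Ob})-h(Z_v)\le\frac12\log\big(1+\EE(S_v-\widehat S_v)^2\big).
\end{equation}
Subadditivity of entropy and $\log(1+x)\le x$ now give
\begin{equation}\label{eq:ub}
I(\Omega)\le\frac12\sum_{v\in\Ob}\EE(S_v-\widehat S_v)^2 .
\end{equation}
These bounds hold for every input distribution. We will apply them to a random cut drawn independently of the inputs, and use that the minimum in \eqref{eq:cutset} is at most the average.

\subsection{Lower Bounds for Gaussian Inputs}

Discarding outputs can only reduce $I(\Omega)$. If the inputs are jointly Gaussian, and the signals $S_v$ for $v$ in a set $T\subseteq\Ob$ are conditionally independent given $X_{\Ob}$, then
\begin{equation}\label{eq:lb}
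I(\Omega)\ge\sum_{v\in T}\frac12\log\big(1+\Var(S_v|X_{\Ob})\big).
\end{equation}
Next, suppose that $w\in\Omega$, $v\in\Ob$, and $X_w$ is standard Gaussian and independent of all other inputs. The chain rule gives
\begin{equation}\label{eq:link}
I(\Omega)\ge I\big(X_w;Y_v\,\big|\,(X_{w'})_{w'\ne w}\big)=\frac12\log(1+H_{vw}^2).
\end{equation}
We will also use the inequality $\frac12\log(1+x)\ge x/4$ for $0\le x\le1$, and the following identity for independent standard Gaussians $W,V_1,V_2,\dots$ and $\sigma_i>0$:
\begin{equation}\label{eq:mmse}
\Var\big(W\,\big|\,\beta_iW+\sigma_iV_i,\ i\in A\big)=\Big(1+\sum_{i\in A}\frac{\beta_i^2}{\sigma_i^2}\Big)^{-1}.
\end{equation}

\section{The Cut-Set Bound Is Hard to Approximate}\label{sec:hard}

We describe the idea before giving the construction. The network contains $L$ copies of a labeling problem, and a cut pays for each label that it moves to the destination side. Each constraint has a group of beamforming relays, with one relay for each copy and each way of satisfying the constraint. A cut can sample such a relay only if it has paid for both labels involved. If the problem is satisfiable, one label per variable buys $L$ samples from every group. Otherwise, even many times this budget buys far fewer than $L$ samples from a typical group, and by \eqref{eq:example} the group contributes far more to the cut.

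\subsection{A Labeling Problem}

We rely on two published results.
\begin{itemize}
\item \emph{Gap coloring} \cite{FHKS}. There is a constant $\eta>0$ such that it is NP-hard to distinguish $5$-regular graphs that are $3$-colorable from $5$-regular graphs in which every $3$-coloring leaves at least a fraction $\eta$ of the edges monochromatic. We call the latter graphs \emph{far from colorable}.
\item \emph{Parallel repetition} \cite{Raz}. If a two-prover one-round game has value at most $1-\eta'$ with $\eta'>0$, then its $r$-fold parallel repetition has value at most $2^{-\gamma r}$. The constant $\gamma>0$ depends only on $\eta'$ and on the sizes of the answer sets.
\end{itemize}

Let $G$ be a $5$-regular graph on $n$ vertices and let $r$ be an even positive integer. A \emph{variable} is either an $r$-tuple $p$ of edges or an $r$-tuple $q$ of vertices. A label of $p$ specifies, for each coordinate, a proper $3$-coloring of the two ends of that edge. A label of $q$ specifies a color for each coordinate.

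There is a \emph{constraint} $e=(p,q)$ whenever $q_k$ is an end of $p_k$ for all $k$. A label $\sigma$ of $p$ then induces a label $\sigma|_e$ of $q$. A labeling satisfies $e$ if the label of $p$ induces the label of $q$. The number of constraints is $m=(5n)^r$. The number $\deg(x)$ of constraints containing a variable $x$ is $2^r$ or $5^r$, and $\sum_x\deg(x)=2m$.

\begin{proposition}\label{prop}
There is an absolute constant $\gamma\in(0,1]$ such that the following hold.
\begin{itemize}
\item[(a)] If $G$ is $3$-colorable, there is a random labeling that always satisfies all constraints, and under which the label of each edge tuple is uniform over its $6^r$ labels.
\item[(b)] If $G$ is far from colorable, no labeling satisfies more than a fraction $2^{-\gamma r}$ of the constraints.
\end{itemize}
\end{proposition}

\textit{Proof:} For (a), fix a proper coloring and draw $r$ independent uniform permutations of the three colors. In coordinate $k$, use the coloring composed with the $k$th permutation. A uniform permutation makes the coloring of any edge uniform over its six proper colorings.

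For (b), take first $r=1$. The labels of the vertices form a $3$-coloring, and each monochromatic edge violates at least one of its two constraints. The game in which a uniform constraint is drawn, and each prover labels one of its variables, thus has value at most $1-\eta/2$. The labeling problem for general $r$ is the $r$-fold repetition of this game. \hfill$\square$

\subsection{The Network}

Set
$$
K=6^r,\qquad L=3^r,\qquad M=2^{\gamma r/5},
$$
and take $r$ large enough that $M\ge5$. Note that $M\le L$, that $2^{-\gamma r}=M^{-5}$, and that $\deg(x)\le L^2$. A \emph{strong} link is one with gain $2^m$. The network has four layers of relays. Below, the index $\ell$ ranges over $1,\dots,L$.
\begin{enumerate}
\item For each $\ell$, each variable $x$ and each label $\sigma$ of $x$, there is a \emph{feeder}. It hears the source over a strong link.
\item For each such triple there is a \emph{label node} $(\ell,x,\sigma)$. It hears only its own feeder, with gain $\sqrt{\deg(x)}/L$.
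\item For each $\ell$, each constraint $e=(p,q)$ and each of the $K$ labels $\sigma$ of $p$, there is a \emph{pair node} $(\ell,e,\sigma)$. It hears its two \emph{parents} $(\ell,p,\sigma)$ and $(\ell,q,\sigma|_e)$ over strong links.
\item For each constraint $e$ there is a \emph{collector}, also denoted $e$. It hears the $KL$ pair nodes of $e$, each with gain $1/(KL)$.
\end{enumerate}
The destination hears every collector over a strong link. All gains are rational because $r$ is even. The first two layers have at most $2KLm$ nodes each, the third has $KLm$ and the fourth has $m$. Therefore
\begin{equation}\label{eq:size}
m\le N\le6KLm=6(90n)^r,
\end{equation}
and the network can be written down in time polynomial in $N$.

Two lemmas separate the colorable case from the other.

\begin{lemma}\label{lem:yes}
If $G$ is $3$-colorable, then $\Cb\le\dfrac{3m}{2L}$.
\end{lemma}

\begin{lemma}\label{lem:no}
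If $G$ is far from colorable, then $\Cb\ge\dfrac{Mm}{24L}$.
\end{lemma}

\medbreak
\textit{Proof of Theorem~\ref{thm:hybrid}:} Given $F$, fix an even $r$ with $M\ge36(F+1)$. By \eqref{eq:size}, the construction takes time polynomial in $n$. Let $R=3m/(2L)$ and $\epsilon=1/(4KL^2)$. Then $\epsilon$ depends only on $F$, and $R\ge\epsilon N$ by \eqref{eq:size}. If $G$ is $3$-colorable, then $\Cb\le R$. If $G$ is far from colorable, then
$$
\Cb\ge\frac{M}{36}R\ge FR+R\ge FR+\epsilon N .
$$
Distinguishing the two cases therefore solves the gap coloring problem. \hfill$\square$

\medbreak
\textit{Proof of Lemma~\ref{lem:yes}:} Fix any input distribution. Independently of the inputs, draw $L$ independent labelings $\lambda_1,\dots,\lambda_L$ as in Proposition~\ref{prop}(a). Let $\Ob$ consist of
\begin{itemize}
\item the label nodes $(\ell,x,\lambda_\ell(x))$, for all $\ell$ and $x$;
\item the pair nodes $(\ell,e,\lambda_\ell(p))$, for all $\ell$ and $e=(p,q)$;
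\item all collectors, and the destination.
\end{itemize}
We bound the terms of \eqref{eq:ub} one layer at a time.

Each $\lambda_\ell$ satisfies all constraints, so both parents of a pair node in $\Ob$ are in $\Ob$. The destination also hears only nodes in $\Ob$. For these receivers we can take $\widehat S_v=S_v$, and they contribute nothing.

For the label nodes we take $\widehat S_v=0$. Together they contribute at most
$$
\frac12\sum_{\ell=1}^L\sum_x\frac{\deg(x)}{L^2}=\frac mL .
$$

For the collector $e=(p,q)$, the received signal and our estimate of it are
$$
S_e=\frac1L\sum_{\ell=1}^L\frac1K\sum_\sigma X_{(\ell,e,\sigma)},\qquad
\widehat S_e=\frac1L\sum_{\ell=1}^LX_{(\ell,e,\lambda_\ell(p))} .
$$
Condition on the values of all inputs. The labels $\lambda_1(p),\dots,\lambda_L(p)$ are independent and uniform. Hence $\widehat S_e$ has mean $S_e$, and its variance is at most
$$
\frac1{L^2}\sum_{\ell=1}^L\frac1K\sum_\sigma X_{(\ell,e,\sigma)}^2 .
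$$
By the power constraints, the expectation of this quantity is at most $1/L$, however the inputs are correlated. The collectors thus contribute at most $m/(2L)$ on average.

Adding the contributions, the average of $I(\Omega)$ is at most $3m/(2L)$, so some cut has at most this value. The input distribution was arbitrary, and the lemma follows. \hfill$\square$

\medbreak
\textit{Proof of Lemma~\ref{lem:no}:} Let the pair nodes send
$$
X_{(\ell,e,\sigma)}=\frac{W_e+W_{\ell,e}}{\sqrt2}.
$$
Here the variables $W_e$, $W_{\ell,e}$ and the inputs of all other transmitting nodes are independent standard Gaussians. We show that every cut $\Omega$ has value at least $Mm/(24L)$.

No strong link starts at a pair node. So if some strong link goes from $\Omega$ to $\Ob$, then \eqref{eq:link} applies and gives $I(\Omega)\ge m\log2$. This is enough because $M\le L$. We may therefore assume that all feeders are in $\Omega$, that all collectors are in $\Ob$, and that both parents of every pair node in $\Ob$ are in $\Ob$.

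Define the \emph{list} of the variable $x$ in copy $\ell$ as $\Lambda_\ell(x)=\{\sigma:(\ell,x,\sigma)\in\Ob\}$. For $e=(p,q)$, let $k_{\ell,e}=|\Lambda_\ell(p)|+|\Lambda_\ell(q)|$, and let
$$
\bar k=\frac1{mL}\sum_{\ell,e}k_{\ell,e}=\frac1{mL}\sum_{\ell,x}\deg(x)\,|\Lambda_\ell(x)| .
$$

\begin{itemize}
\item \emph{Case 1: $\bar k\ge M$.} Apply \eqref{eq:lb} to the label nodes in $\Ob$. They hear distinct feeders, whose inputs are independent of each other and of $X_{\Ob}$. Since $\deg(x)\le L^2$,
$$
I(\Omega)\ge\sum_{\ell,x}|\Lambda_\ell(x)|\,\frac{\deg(x)}{4L^2}=\frac{\bar km}{4L}\ge\frac{Mm}{4L}.
$$

\item \emph{Case 2: $\bar k<M$.} Call $(\ell,e)$ \emph{exposed} if some pair node $(\ell,e,\sigma)$ is in $\Ob$. In that case $\sigma\in\Lambda_\ell(p)$ and $\sigma|_e\in\Lambda_\ell(q)$. Let $t_e$ be the number of indices $\ell$ for which $(\ell,e)$ is exposed. We first show that
\begin{equation}\label{eq:few}
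\frac1m\sum_et_e\le\frac{5L}{4M}.
\end{equation}
By Markov's inequality, at most a fraction $1/M$ of the pairs $(\ell,e)$ have $k_{\ell,e}>M^2$. To count the other exposed pairs, fix $\ell$ and give each variable an independent uniform label from its list, or any label if the list is empty. If $(\ell,e)$ is exposed and $k_{\ell,e}\le M^2$, this labeling satisfies $e$ with probability at least
$$
\frac1{|\Lambda_\ell(p)|\,|\Lambda_\ell(q)|}\ge\frac4{M^4}.
$$
By Proposition~\ref{prop}(b), the fraction of such constraints is at most $M^{-5}\cdot M^4/4=1/(4M)$. Adding the two fractions proves \eqref{eq:few}.

Now consider the collector $e$, which hears
$$
S_e=\frac1{L\sqrt2}\sum_{\ell=1}^L(W_e+W_{\ell,e}).
$$
The inputs $X_{\Ob}$ reveal exactly $t_e$ of the $L$ terms. By \eqref{eq:mmse}, the conditional variance of $W_e$ is $1/(1+t_e)$. Hence
\begin{equation}\label{eq:var}
\Var(S_e|X_{\Ob})=\frac1{2L^2}\left(\frac{(L-t_e)^2}{1+t_e}+L-t_e\right)=\frac{L+1}{2L}\,\psi(t_e),
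\end{equation}
where
$$
\psi(t)=\frac{1-t/L}{1+t}=\frac{1+1/L}{1+t}-\frac1L .
$$
The variance in \eqref{eq:var} lies between $\psi(t_e)/2$ and $1$. Different collectors depend on independent families of variables, so \eqref{eq:lb} applies to the set of all collectors. Since $\psi$ is convex and decreasing, \eqref{eq:few} gives
$$
I(\Omega)\ge\frac18\sum_e\psi(t_e)\ge\frac m8\,\psi\Big(\frac{5L}{4M}\Big)\ge\frac m8\cdot\frac{3/4}{9L/(4M)}=\frac{Mm}{24L}.
$$
The third inequality uses $M\ge5$ in the numerator and $L/M\ge1$ in the denominator. \hfill$\square$
\end{itemize}

\subsection{Four Hops and Bounded Gains}

\textit{Proof of Theorem~\ref{thm:mult}:} We modify the network as follows. Delete the feeders, and let the label node $(\ell,x,\sigma)$ hear the source directly with gain $\sqrt{\deg(x)}/(mL)$. Give the links into the collectors gain $1/(mKL)$, and give the remaining strong links gain $1$. The new network has four hops and gains in $[0,1]$, and it still satisfies \eqref{eq:size}.

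If $G$ is $3$-colorable, we use the random cut and the estimates of Lemma~\ref{lem:yes}, with $\widehat S_e$ divided by $m$. Every contribution to \eqref{eq:ub} is divided by $m^2$, so $\Cb\le3/(2mL)$.

If $G$ is far from colorable, we use the inputs of Lemma~\ref{lem:no}. We claim that every cut has value at least $M/(24mL)$. A cut crossed by a strong link has value at least $\frac12\log2$, which is enough. For any other cut, define $\bar k$ as before.
\begin{itemize}
\item In Case 1, the label nodes in $\Ob$ observe $X_s$ in independent noises with total SNR $\bar k/(mL)$. Hence
$$
I(\Omega)\ge\frac12\log\Big(1+\frac M{mL}\Big)\ge\frac M{4mL}.
$$
\item In Case 2, the bound \eqref{eq:few} is unchanged and the variances \eqref{eq:var} are divided by $m^2$. Hence $I(\Omega)\ge M/(24mL)$.
\end{itemize}

The bounds for the two kinds of graphs differ by a factor $M/36$. A large constant $r$ makes this exceed any given constant, which proves the first statement. For the second, choose an integer $k$ with $k/(k+1)>1-\epsilon$ and let $r=2\lceil(\log n)^k\rceil$. Then $\log N=O((\log n)^{k+1})$ by \eqref{eq:size}, while $\log M$ is at least a constant times $(\log n)^k$. So $M/36>2^{(\log N)^{1-\epsilon}}$ for large $n$. An approximation within this factor, in time polynomial in $N$, would solve the gap coloring problem in time $n^{\operatorname{polylog} n}$. \hfill$\square$

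\section{The Diamond Network Admits a Constant-Gap Formula}\label{sec:diamond}

In this section we prove the two inequalities of Theorem~\ref{thm:diamond}. We identify a cut with the set $A$ of relays on the destination side. The parameter $b$ in \eqref{eq:f} is a budget for $g(A)$. The three terms in the minimum correspond to leaving a relay out of $A$, including it at random, and including it for certain.

The function $f_b$ is continuous, concave and bounded, and $f_b(0)=0$. Therefore
\begin{equation}\label{eq:fixed}
f_b(\tau)\ge\tau\ \text{ for }0\le\tau\le\tau(b),\qquad f_b(\tau)<\tau\ \text{ for }\tau>\tau(b).
\end{equation}

\subsection{An Upper Bound from a Random Cut}

Fix any input distribution. We have $h(Y_A)-h(Z_A)\le\frac12\log(1+g(A))$, the capacity of the channel from the source to the relays in $A$. Together with \eqref{eq:one} and subadditivity, this shows that the cut $A$ has value at most
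\begin{equation}\label{eq:dub}
\frac12\log\big(1+g(A)\big)+\frac12\log\big(1+\EE(S_d-\widehat S_d)^2\big)
\end{equation}
for any function $\widehat S_d$ of $X_A$. Taking $A=\emptyset$ and $\widehat S_d=0$ gives $\Cb\le\frac12\log(1+\tau(0)^2)$.

Now let $b>0$ and $\tau>\tau(b)$. Partition the relays into sets $B_1,B_2,B_3$, according to which of the three terms in \eqref{eq:f} is smallest, breaking ties arbitrarily. Let $\phi_1,\phi_2,\phi_3$ be the contributions of these sets to $f_b(\tau)$. By \eqref{eq:fixed}, $\phi_1+\phi_2+\phi_3<\tau$. Put each relay $i$ in $A$ independently, with probability
$$
\rho_i=0\ \text{ on }B_1,\qquad\rho_i=\frac1\tau\sqrt{\frac{bh_i}{g_i}}\ \text{ on }B_2,\qquad\rho_i=1\ \text{ on }B_3 .
$$
On $B_2$ we have $\rho_i\le1$, because the second term in \eqref{eq:f} is at most the third. The average of $g(A)$ is
$$
\sum_i\rho_ig_i=\frac b\tau(\phi_2+\phi_3)\le b .
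$$
Use the estimate $\widehat S_d=\sum_{i\in A}\sqrt{h_i}X_i/\rho_i$, whose error is
$$
S_d-\widehat S_d=\sum_{i\in B_1}\sqrt{h_i}X_i+\sum_{i\in B_2}\Big(1-\frac{\mathbf 1\{i\in A\}}{\rho_i}\Big)\sqrt{h_i}X_i .
$$
The factors in parentheses have mean zero and variance at most $1/\rho_i$. They are independent of each other and of the inputs. The mean squared error, averaged over $A$, is therefore at most
$$
\Big(\sum_{i\in B_1}\sqrt{h_i}\Big)^2+\sum_{i\in B_2}\frac{h_i}{\rho_i}=\phi_1^2+\tau\phi_2\le\tau^2 .
$$
Averaging \eqref{eq:dub} and applying Jensen's inequality, we get $\Cb\le\frac12\log\big((1+b)(1+\tau^2)\big)$. Letting $\tau$ decrease to $\tau(b)$ and minimizing over $b$ yields $\Cb\le\frac12\log(1+u)$.

\subsection{A Lower Bound from Superposed Beams}

We need one input distribution that works against all budgets. We superpose one common signal for each of the following budgets. Let $b^*$ be the largest number of the form $2^k$, $k\in\mathbb Z$, that is at most $u/2$. Let $b_0<\dots<b_J$ be the powers of two from $\min\{1,b^*\}$ to $b^*$. Thus $b_0\le1$ and $b_J>u/4$, and $b_j=2^j$ for all $j$ whenever $J\ge1$. Put
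$$
\tau_j=\sqrt{\frac u{2(1+b_j)}} .
$$
By \eqref{eq:u}, $\tau(b_j)^2\ge(u-b_j)/(1+b_j)\ge\tau_j^2$. Hence \eqref{eq:fixed} gives
\begin{equation}\label{eq:supply}
f_{b_j}(\tau_j)\ge\tau_j,\qquad 0\le j\le J .
\end{equation}
The next lemma, proven in the Appendix, says that all these signals fit within the power constraints.

\begin{lemma}\label{lem:alloc}
There are numbers $\beta_{ij}\ge0$ such that $\sum_j\beta_{ij}^2\le\frac78h_i$ for every relay $i$, and such that
\begin{equation}\label{eq:alloc}
\frac{\big(\sum_{i\notin A}\beta_{ij}\big)^2}{1+8\sum_{i\in A}\beta_{ij}^2/h_i}\ \ge\ \frac{\tau_j^2}{160}
\qquad\text{whenever } g(A)\le\frac{b_j}4 .
\end{equation}
\end{lemma}

Let $X_s,W_0,\dots,W_J,V_1,\dots,V_N$ be independent standard Gaussians, and define the relay inputs by
$$
\sqrt{h_i}\,X_i=\sum_{j=0}^J\beta_{ij}W_j+\sqrt{h_i/8}\;V_i .
$$
These inputs meet the power constraints. Under them the cut $A$ has value
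$$
\frac12\log\Big(\big(1+g(A)\big)\big(1+D(A)\big)\Big),\qquad D(A)=\Var(S_d|X_A).
$$
It remains to show that
\begin{equation}\label{eq:goal}
g(A)+\big(1+g(A)\big)D(A)\ge\frac u{2560}\qquad\text{for every }A .
\end{equation}

If $g(A)>b_J/4$, then $g(A)>u/16$ and \eqref{eq:goal} holds. Otherwise, let $j$ be the smallest index with $g(A)\le b_j/4$. Conditioning in addition on $W_k$ for $k\ne j$, and on $V_i$ for $i\notin A$, can only reduce the variance of $S_d$. By \eqref{eq:mmse}, the variance that remains is the left side of \eqref{eq:alloc}. Hence
$$
D(A)\ge\frac{\tau_j^2}{160}=\frac u{320(1+b_j)} .
$$
If $j=0$, this is at least $u/640$. If $j\ge1$, then $g(A)>b_{j-1}/4=b_j/8$, so $1+g(A)\ge(1+b_j)/8$ and $(1+g(A))D(A)\ge u/2560$. This proves \eqref{eq:goal}, and with it the lower bound in Theorem~\ref{thm:diamond}.

\section{Computing the Formula}\label{sec:alg}

Only finitely many values of $b$ matter in \eqref{eq:u}.
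\begin{itemize}
\item If $0<b<\min_ig_i$, then at $\tau=\tau(0)$ each minimum in \eqref{eq:f} equals $\sqrt{h_i}$. So $\tau(b)=\tau(0)$, and $b$ is no better than $0$.
\item If $b>\sum_ig_i$, then $f_b(\tau)<\tau$ for all $\tau>0$. So $\tau(b)=0$, and only the smallest such power of two is needed.
\end{itemize}
This leaves at most $3+\log_2\big(\sum_ig_i/\min_ig_i\big)$ values, a number that is polynomial in the length of the input. It also shows that the minimum in \eqref{eq:u} is attained and that $u>0$.

For a fixed $b>0$, the $i$th term of $f_b$ equals $\min\{c_i,\tau g_i/b\}$, where $c_i=\min\{\sqrt{h_i},\sqrt{h_ig_i/b}\}$. Thus $f_b$ is piecewise linear, with breakpoints $c_ib/g_i$. After sorting the breakpoints, one pass through them finds the last point at which $f_b(\tau)\ge\tau$. This takes $O(N\log N)$ operations and finishes the proof of Theorem~\ref{thm:diamond}. \hfill$\square$

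\section{Conclusions}

Allowing the relays to correlate their signals turns the minimum cut of a Gaussian network from a polynomial time problem into one that is NP-hard to approximate within any constant factor, and within any sublinear number of bits. Four hops suffice for the first statement and five for the second. With two hops, both gaps can be made constant. We have not determined the complexity of the three-hop case, or that of computing the bound of a diamond network exactly.

\appendices
\section{A Power Allocation Problem\\ \emph{(proof of Lemma~\ref{lem:alloc})}}

Let $T_j=\{i:g_i>b_j\}$. These sets are nested, $T_0\supseteq T_1\supseteq\dots\supseteq T_J$. Call the index $j$ \emph{heavy} if
$$
\sum_{i\in T_j}\sqrt{h_i}\ge\frac{\tau_j}2,
$$
and \emph{light} otherwise. Relay $i$ will spend at most $\frac58h_i$ on the heavy indices and at most $\frac14h_i$ on the light ones.

\begin{itemize}
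\item \emph{Heavy indices.} If $J\ge1$, then for $k\ge j$,
$$
\frac{\tau_k^2}{\tau_j^2}=\frac{1+2^j}{1+2^k}\le2\cdot2^{-(k-j)} .
$$
Summing the square roots gives
\begin{equation}\label{eq:tail}
\sum_{k\ge j}\tau_k\le\frac{\sqrt2}{1-2^{-1/2}}\,\tau_j\le5\tau_j,
\end{equation}
and this is trivially true when $J=0$.

Give relay $i$ a supply $\sqrt{h_i}$ and go through the heavy indices in decreasing order. At index $j$, take amounts $\alpha_{ij}\ge0$ from the unused supplies of the relays in $T_j$, with $\sum_i\alpha_{ij}=\tau_j/10$. This is always possible. Indeed, by \eqref{eq:tail} the total taken up to and including this step is at most $\tau_j/2$, and the relays in $T_j$ started with at least that much. Set $\beta_{ij}=\sqrt{5/8}\,\alpha_{ij}$ for $i\in T_j$, and $\beta_{ij}=0$ otherwise. Then
$$
\sum_{j\text{ heavy}}\beta_{ij}^2\le\frac58\Big(\sum_{j\text{ heavy}}\alpha_{ij}\Big)^2\le\frac58h_i .
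$$
If $g(A)\le b_j/4$, then $A$ contains no relay of $T_j$. The left side of \eqref{eq:alloc} is then exactly $\frac58(\tau_j/10)^2=\tau_j^2/160$.

\item \emph{Light indices.} For $i\notin T_j$, let
$$
y_{ij}=\min\left\{\sqrt{\frac{h_ig_i}{b_j}},\ \frac{\tau_jg_i}{b_j}\right\},
$$
and let $y_{ij}=0$ for $i\in T_j$. For $i\notin T_j$ we have $g_i\le b_j$, so $y_{ij}$ is the $i$th term of $f_{b_j}(\tau_j)$. The terms with $i\in T_j$ add up to less than $\tau_j/2$, because $j$ is light. By \eqref{eq:supply}, it follows that $\sum_iy_{ij}\ge\tau_j/2$. Set $\beta_{ij}=y_{ij}/\sqrt8$. Since the $b_j$ are distinct powers of two,
$$
\sum_{j\text{ light}}\beta_{ij}^2\le\frac{h_i}8\sum_{j:\,b_j\ge g_i}\frac{g_i}{b_j}\le\frac{h_i}4 .
$$
If $g(A)\le b_j/4$, the two terms in the definition of $y_{ij}$ give
$$
\sum_{i\in A}\frac{y_{ij}^2}{h_i}\le\frac{g(A)}{b_j}\le\frac14,\qquad
\sum_{i\in A}y_{ij}\le\frac{\tau_j\,g(A)}{b_j}\le\frac{\tau_j}4 .
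$$
The numerator in \eqref{eq:alloc} is thus at least $\frac18(\tau_j/4)^2$ and the denominator is at most $5/4$. Their ratio is at least $\tau_j^2/160$.
\end{itemize}
Relay $i$ spends at most $\frac58h_i+\frac14h_i=\frac78h_i$ in total, which proves the lemma. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 5, 1979.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{PE} F. Parvaresh and R. Etkin, ``Efficient capacity computation and power optimization for relay networks,'' arXiv:1111.4244.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 4, 2011.
\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.
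\bibitem{EPSA} R. Etkin, F. Parvaresh, I. Shomorony, and A. S. Avestimehr, ``On min-cut algorithms for half-duplex relay networks,'' arXiv:1305.2548.
\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374.
\bibitem{Wy} R. Wydaeghe, ``The uncomputability of Gaussian network capacity,'' arXiv:2612.51166.
\bibitem{JB} S. Jegelka and J. Bilmes, ``Graph cuts with interacting edge costs: Examples, approximations, and algorithms,'' arXiv:1402.0240.
\bibitem{NOF} C. Nazaroglu, A. \"Ozg\"ur, and C. Fragouli, ``Wireless network simplification: The Gaussian $N$-relay diamond network,'' arXiv:1103.2046.
\bibitem{CO} B. Chern and A. \"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.
\bibitem{SWF} A. Sengupta, I.-H. Wang, and C. Fragouli, ``Optimizing quantize-map-and-forward relaying for Gaussian diamond networks,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2012.
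\bibitem{ND} U. Niesen and S. N. Diggavi, ``The approximate capacity of the Gaussian $N$-relay diamond network,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 2, 2013.
\bibitem{FHKS} U. Feige, M. M. Halld\'orsson, G. Kortsarz, and A. Srinivasan, ``Approximating the domatic number,'' \emph{SIAM J. Comput.}, vol. 32, no. 1, 2002.
\bibitem{Ko} G. Kortsarz, ``On the hardness of approximating spanners,'' \emph{Algorithmica}, vol. 30, 2001.
\bibitem{HT} D. G. Horvitz and D. J. Thompson, ``A generalization of sampling without replacement from a finite universe,'' \emph{J. Amer. Statist. Assoc.}, vol. 47, 1952.
\bibitem{Raz} R. Raz, ``A parallel repetition theorem,'' \emph{SIAM J. Comput.}, vol. 27, no. 3, 1998.
\end{thebibliography}

\end{document}
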